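\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\def\p{{\bf P}}
\def\E{{\bf E}}
\def\u{{\bf u}}
\def\v{{\bf v}}
\def\unit{{\bf 1}}
\def\f{{\bf f}}
\def\q{{\bf q}}
\def\z{{\bf z}}
\def\d{{\rm d}}
\def\R{{\mathbb R}}
\def\K{{\mathbf K}}
\def\A{{\cal A}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newenvironment{proof*}{\smallskip \noindent {\bf Proof.} \ }
{\nopagebreak \hspace*{1pt} \hfill\rule{6pt}{6pt} \medskip}

\begin{document}

\begin{center}
{\Large \textbf{Critical Multitype Branching Systems:\\[4pt]
A Short Proof of Local Extinction}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a short proof of the extinction theorems of Kevei and L\'opez Mimbela
for critical multitype branching systems in $\R^d$ with stable motions and
general lifetimes. Let type $i$ have stability index $\alpha_i$ and a lifetime
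with finite moments of all orders below $\gamma_i\le1$, and let $\beta$ be the
offspring variability parameter. We show that the system dies out locally
whenever $d<\min_i\alpha_i\gamma_i/\beta$. This contains all four of their
theorems, allows any number of long-living types, and improves their bound
when the dominant mobility belongs to a type with finite mean lifetime.
The proof compares the displacement of a particle with its generation number
rather than with time. It uses a first moment identity, the law of large
numbers, and an elementary bound on the height of the family tree.

\textit{Keywords:} Critical branching particle system; Local extinction;
Embedded Galton--Watson process.

\textit{AMS Subject Classification:} MSC 60J80, MSC 60K15.
\end{abstract}

\section{Introduction}

A critical branching population in $\R^d$ can keep a constant mean density and
still disappear from every bounded region. Most families die out, and unless
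the remaining ones spread quickly, they cover a vanishing fraction of space.
This phenomenon has been studied for branching random walks \cite{Kal}, for
Markov systems with one type \cite{GW} or several \cite{FV,GRW,LW}, and for
age-dependent systems \cite{VW,KLM}.

For a single type, with $\alpha$-stable motion and $(1+\beta)$-stable
branching, Vatutin and Wakolbinger \cite{VW} found the critical dimension to be
$\alpha/\beta$ when the lifetime has finite mean, and $\alpha\gamma/\beta$ when
its tail is of order $t^{-\gamma}$, $0<\gamma\le1$. Their results were extended
to other motions in \cite{KLR2}. Kevei and L\'opez Mimbela \cite{KLM} proved
extinction theorems for several types, of which at most one is long-living.
Persistence results for that model are given in \cite{KLR1,RM}, which refer to
\cite{KLM} for the extinction side.

Our purpose is to obtain the theorems of \cite{KLM} from one short argument.
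The model is as follows. Types are indexed by $\K=\{1,\ldots,K\}$. A particle of
type $i$ performs a symmetric $\alpha_i$-stable motion in $\R^d$,
$0<\alpha_i\le2$, during a finite lifetime with distribution function
$\Gamma_i$, where $\Gamma_i(0)<1$. At death it is replaced, on the spot, by
children whose numbers of each type have joint generating function $f_i$. Given
the types, all motions, lifetimes and offspring vectors are independent. At time
$0$ the particles are newborn, and those of type $i$ form a Poisson field of
constant intensity $\lambda_i\ge0$. We write $N_t$ for the counting measure on
$\R^d\times\K$ of the particles alive at time $t$. \emph{Local extinction} means
that $\p\{N_t(B\times\K)>0\}\to0$ as $t\to\infty$ for every ball $B$.

The mean offspring matrix $M=(m_{i,j})$ is assumed to be stochastic and
irreducible, with stationary distribution $\pi$. Put $\f=(f_1,\ldots,f_K)$ and
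$\unit=(1,\ldots,1)$. The right and left eigenvectors of $M$, normalized as in
\cite{KLM}, are $\u=K^{-1}\unit$ and $\v=K\pi$. The parameter $\beta\in(0,1]$ is
defined by the standing assumption
\begin{equation}\label{branching}
x-\langle\v,\unit-\f(\unit-\u x)\rangle\sim x^{1+\beta}L(x),
\qquad x\downarrow0,
\end{equation}
with $L$ slowly varying at $0$. Let $\alpha=\min_i\alpha_i$.

Theorem 1 of \cite{KLM} gives local extinction for $d<\alpha/\beta$ under a tail
condition that forces all mean lifetimes to be finite. Theorems 2--4 of that
paper assume instead that, for some $\gamma\in(0,1]$ and $\eta>1$,
\begin{equation}\label{tails}
1-\Gamma_1(x)\sim x^{-\gamma},\qquad
1-\Gamma_j(x)=O(x^{-\eta}),\quad j\ge2,\qquad x\to\infty .
\end{equation}
Provided that $\eta$ is large enough, they give local extinction for
$d<\alpha_1\gamma/\beta$ if $\alpha_1\gamma\le\alpha$, and for
$$
d<d_+=\frac{\gamma}{\frac{(\beta+1)\gamma}{\alpha}-\frac1{\alpha_1}}
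$$
if $\alpha_1\gamma>\alpha$.

We treat all lifetime distributions together. Define
\begin{equation}\label{gamma}
\gamma_i=\sup\Big\{\rho\in[0,1]:\int_0^\infty x^\rho\,\Gamma_i(\d x)<\infty\Big\}.
\end{equation}
Theorem \ref{main} below states that local extinction holds whenever
$$
d<\frac1\beta\,\min_{i\in\K}\alpha_i\gamma_i .
$$
In particular, the conditions on $\eta$ can be dropped, and $d_+$ can be
replaced by the strictly larger number $\alpha/\beta$.

The general scheme is a known one; see \cite{FV,VW} and the proof of Theorem 1 in
\cite{KLM}. Particles that travel unusually far are discarded by a first moment
bound, and the others are controlled by the volume of a ball times a survival
probability. In those papers the radius of the ball is a function of time. For
long-living particles, time then has to be converted into generations of the
embedded Galton--Watson process. In \cite{KLM} this involves comparison
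inequalities going back to Goldstein \cite{Gold}, and large deviation bounds for
occupation times along all lines of descent.

Our one change is to let the radius depend on the particle: a particle of
generation $n$ is allowed a displacement of $n^{1/a}$, with $a$ slightly below
$\min_i\alpha_i\gamma_i$. The particles that respect this rule stay, at all
times, in one random ball whose radius depends only on the height of the family
tree. This ball has finite expected volume, so dominated convergence applies. No
relation between time and generation has to be quantified.

Section \ref{tree} contains two facts on the family tree, and Section
\ref{renewal} an estimate for a single line of descent. In Section
\ref{extinction} we prove the theorem and deduce the results of \cite{KLM}. The
proofs use no result from the papers cited.

\section{Analysis of the family tree}\label{tree}

Under $\p_i$ we consider the family of one newborn ancestor of type $i$ placed
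at the origin. For a member $w$ of this family, $|w|$ is its generation, the
ancestor being in generation $0$. Let $\A_t$ be the set of members alive at time
$t$, and $X_w(t)$ the position of $w\in\A_t$. The \emph{height} of the family
tree is $H=\sup_w|w|$.

As in \cite{FV,KLM}, a line of descent is modelled by a Markov renewal process,
whose law we also denote by $\p_i$. Let $J_0=i,J_1,J_2,\ldots$ be a Markov chain
with transition matrix $M$. Independently of it, take independent variables
$\xi_k^{(j)}$, $k\ge0$, $j\in\K$, where $\xi_k^{(j)}$ has distribution function
$\Gamma_j$, and put
$$
Z_n=\sum_{k=0}^{n-1}\xi_k^{(J_k)} .
$$
Some type $j$ occurs infinitely often in the chain and $\Gamma_j(0)<1$, so
$Z_n\to\infty$ a.s. We can therefore define $n_t$ by $Z_{n_t}\le t<Z_{n_t+1}$.
Since every $Z_n$ is finite, $n_t\to\infty$ as $t\to\infty$. A \emph{tagged
particle} starts at the origin and, during $[Z_k,Z_{k+1})$, follows a fresh copy
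of the motion of type $J_k$. Its position at time $t$ is $X(t)$.

The first lemma is the standard many-to-one formula.

\begin{lemma}\label{many}
For every $i\in\K$, $t\ge0$ and measurable $g\ge0$,
$$
\E_i\sum_{w\in\A_t}g\big(|w|,X_w(t)\big)=\E_i\,g\big(n_t,X(t)\big).
$$
\end{lemma}

\begin{proof*}
Fix $n$ and types $i_0=i,i_1,\ldots,i_n$. The expected number of members $w$ of
generation $n$ whose line of descent carries these types is
$$
m_{i_0,i_1}\cdots m_{i_{n-1},i_n}=\p_i\{J_0=i_0,\ldots,J_n=i_n\}.
$$
Given the tree and its types, the lifetimes and motions along the line of such a
$w$ are distributed as the first $n+1$ holding times and motions of the tagged
particle, given $J_0=i_0,\ldots,J_n=i_n$. Under this correspondence the event
$\{w\in\A_t\}$ becomes $\{n_t=n\}$, and $X_w(t)$ becomes $X(t)$. Now sum over
the types and over $n$.
\end{proof*}

The second lemma is a weak form of the survival asymptotics of Slack
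\cite{Slack} and Vatutin \cite{Vat}. In this form it has a direct proof.

\begin{lemma}\label{height}
If $0<s<1/\beta$, then $\E_iH^s<\infty$ for all $i\in\K$.
\end{lemma}

\begin{proof*}
Fix $b$ with $\beta<b<1/s$, and for $\z\in[0,1]^K$ put
$$
\Psi(\z)=\langle\pi,\z-\unit+\f(\unit-\z)\rangle .
$$
This function is nondecreasing in each coordinate, because
$\partial_j\Psi\ge\pi_j-\sum_i\pi_im_{i,j}=0$. The left side of
\eqref{branching} equals $K\Psi(K^{-1}x\unit)$, so $\Psi(x\unit)\ge x^{1+b}$ for
small $x$. By monotonicity there is a $c_1>0$ with
\begin{equation}\label{psi}
\Psi(x\unit)\ge c_1x^{1+b},\qquad 0\le x\le1 .
\end{equation}

Let $q_n^i=\p_i\{H\ge n\}$, $\q_n=(q_n^1,\ldots,q_n^K)$ and
$Q_n=\langle\pi,\q_n\rangle$. Every generation has mean size one, so $Q_n>0$.
Conditioning on the first generation gives $\q_{n+1}=\unit-\f(\unit-\q_n)$, and
hence
$$
Q_{n+1}=Q_n-\Psi(\q_n).
$$

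By irreducibility there is a $\delta>0$ with the following property: for all
$i,j$, some fixed generation $k=k(i,j)$ contains a particle of type $j$ with
$\p_i$-probability at least $\delta$. Given the generations up to $k$, the
subtree of such a particle is a type $j$ family tree, and its height is at most
$H$. Thus $q_n^i\ge\delta q_n^j$ for all $i,j,n$, and averaging over $j$ yields
$q_n^i\ge\delta Q_n$. With $c=c_1\delta^{1+b}$ we obtain from \eqref{psi} that
$$
0<Q_{n+1}\le Q_n-\Psi(\delta Q_n\unit)\le Q_n\big(1-cQ_n^b\big).
$$
Since $(1-y)^{-b}\ge1+by$ for $0\le y<1$, this implies
$Q_{n+1}^{-b}\ge Q_n^{-b}+bc$. Therefore
$$
\p_i\{H\ge n\}\le\pi_i^{-1}Q_n\le\pi_i^{-1}(bcn)^{-1/b},\qquad n\ge1,
$$
and the lemma follows because $s<1/b$.
\end{proof*}

In particular $H<\infty$ a.s., so the family has finitely many members. The time
$\zeta$ at which the last of them dies is then a.s.\ finite.

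\section{The Markov renewal process}\label{renewal}

We need only one property of the tagged particle, and we need no rate of
convergence in it.

\begin{lemma}\label{spread}
If $0<a<\min_j\alpha_j\gamma_j$, then for all $i\in\K$
$$
\lim_{t\to\infty}\p_i\big\{|X(t)|>n_t^{1/a}\big\}=0 .
$$
\end{lemma}

\begin{proof*}
Let $T_j(t)$ be the time that the tagged particle spends in type $j$ during
$[0,t]$, so that $T_j(t)\le\sum_{k=0}^{n_t}\xi_k^{(j)}$. Choose $\rho_j$ with
$a/\alpha_j<\rho_j<\gamma_j$. Then $x\mapsto x^{\rho_j}$ is subadditive, and
$(\xi_0^{(j)})^{\rho_j}$ has finite mean. As $n_t\to\infty$, the strong law of
large numbers gives
$$
T_j(t)^{\rho_j}\le\sum_{k=0}^{n_t}\big(\xi_k^{(j)}\big)^{\rho_j}=O(n_t)
\quad\textrm{a.s.}
$$
Since $\alpha_j\rho_j>a$, it follows that
$T_j(t)^{1/\alpha_j}=o(n_t^{1/a})$ a.s.

Let $W_j$ be distributed as the type $j$ motion at time $1$, with
$W_1,\ldots,W_K$ independent of each other and of the renewal process, and put
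$$
Y(t)=\sum_{j=1}^KT_j(t)^{1/\alpha_j}\,W_j .
$$
Given the renewal process, $X(t)$ is a sum of independent stable increments.
Grouping them by type and using self-similarity, we see that $(n_t,X(t))$ has
the same law as $(n_t,Y(t))$ for each $t$. But $|Y(t)|=o(n_t^{1/a})$ a.s., which
proves the lemma.
\end{proof*}

\section{Extinction results}\label{extinction}

\begin{theorem}\label{main}
Assume \eqref{branching}, and let $\gamma_i$ be given by \eqref{gamma}. If
$$
d<\frac1\beta\,\min_{i\in\K}\alpha_i\gamma_i ,
$$
then the system suffers local extinction.
\end{theorem}

\begin{proof*}
Choose $a$ with $\beta d<a<\min_i\alpha_i\gamma_i$. Let $B$ be the ball of
radius $r$ centred at the origin, $\ell$ the Lebesgue measure, and $\omega$ the
volume of the unit ball.

The family of an ancestor at $x$ is the translate by $x$ of a family started at
the origin. It has a member in $B$ at time $t$ exactly when $x$ belongs to
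$$
U_t=\bigcup_{w\in\A_t}\big(B-X_w(t)\big).
$$
By Fubini's theorem, the expected number of initial particles whose family is
present in $B$ at time $t$ is $\sum_i\lambda_i\E_i\ell(U_t)$. Hence
$$
\p\{N_t(B\times\K)>0\}\le\sum_{i=1}^K\lambda_i\,\E_i\ell(U_t),
$$
and it suffices to show that $\E_i\ell(U_t)\to0$ for each $i$.

If $t\ge\zeta$, then $U_t$ is empty. If $w\in\A_t$ and $|X_w(t)|\le|w|^{1/a}$,
then $B-X_w(t)$ lies in the ball of radius $r+H^{1/a}$ centred at the origin.
Every other $w\in\A_t$ adds at most $\omega r^d$ to the volume of $U_t$. Thus
$$
\ell(U_t)\le\omega\big(r+H^{1/a}\big)^dI(\zeta>t)
+\omega r^d\sum_{w\in\A_t}I\big(|X_w(t)|>|w|^{1/a}\big),
$$
where $I$ denotes an indicator. Taking expectations and applying Lemma
\ref{many},
$$
\E_i\ell(U_t)\le\omega\,\E_i\Big[\big(r+H^{1/a}\big)^dI(\zeta>t)\Big]
+\omega r^d\,\p_i\big\{|X(t)|>n_t^{1/a}\big\}.
$$
Since $d/a<1/\beta$, the variable $(r+H^{1/a})^d$ is integrable by Lemma
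\ref{height}. As $\zeta<\infty$ a.s., the first term tends to $0$ by dominated
convergence. The second term tends to $0$ by Lemma \ref{spread}.
\end{proof*}

To recover the theorems of \cite{KLM} it remains to read off the exponents
$\gamma_i$. For $0<\theta\le1$, the identity
$\int_0^\infty x^\rho\,\Gamma_i(\d x)
=\rho\int_0^\infty x^{\rho-1}[1-\Gamma_i(x)]\,\d x$, $\rho>0$, shows that
\begin{equation}\label{readoff}
1-\Gamma_i(x)=O(x^{-\theta})\quad\textrm{implies}\quad\gamma_i\ge\theta .
\end{equation}

\subsection{Finite mean lifetimes}

\begin{corollary}\label{finite}
Assume \eqref{branching}. If $1-\Gamma_i(x)=O(1/x)$ for all $i$, in particular
if all lifetimes have finite mean, then local extinction holds for
$d<\alpha/\beta$.
\end{corollary}

\begin{proof*}
By \eqref{readoff}, $\gamma_i=1$ for all $i$.
\end{proof*}

Theorem 1 of \cite{KLM} draws this conclusion from the hypothesis that
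$n[1-\Gamma_i(n)]/\langle\v,\q_n\rangle\to0$ for all $i$. The denominator is at
most $K$, so that theorem is a special case of Corollary \ref{finite}.

\subsection{One long-living type}

\begin{corollary}\label{infinite}
Assume \eqref{branching} and \eqref{tails}. Then local extinction holds for
$$
d<\frac{\min\{\alpha_1\gamma,\,\alpha\}}{\beta}.
$$
\end{corollary}

\begin{proof*}
By \eqref{readoff}, $\gamma_1\ge\gamma$ and $\gamma_j=1$ for $j\ge2$. Hence
$\min_i\alpha_i\gamma_i\ge\min\{\alpha_1\gamma,\alpha\}$.
\end{proof*}

The other three theorems of \cite{KLM} are contained in this corollary.

\begin{itemize}
\item If $\alpha_1=\alpha$, the bound is $\alpha\gamma/\beta$. This is their
Theorem 2, without its hypothesis $\eta-1>d/\alpha$.

\item If $\alpha_1\gamma\le\alpha<\alpha_1$, the bound is
$\alpha_1\gamma/\beta$. This is their Theorem 3, without its hypothesis
$\gamma\eta>d/\alpha+1$.

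\item If $\alpha<\alpha_1\gamma$, the bound is $\alpha/\beta$. Their Theorem 4
gives extinction for $d<d_+$, again assuming $\gamma\eta>d/\alpha+1$. It follows
from the corollary because
$$
\frac1{d_+}=\frac\beta\alpha+\Big(\frac1\alpha-\frac1{\alpha_1\gamma}\Big)
>\frac\beta\alpha .
$$
\end{itemize}

For example, take $K=2$, $\alpha_1=2$, $\alpha_2=\gamma=1/2$ and $\beta=1/10$.
Then $d_+=5/6$, while Corollary \ref{infinite} gives extinction for all $d\le4$.

\medskip

\noindent\textbf{Remark 1.} Assumption \eqref{branching} was used only to obtain
\eqref{psi} for every $b>\beta$. The results therefore remain true if $L$ is
multiplied by a function bounded away from $0$ and $\infty$. This covers the
extension described in Remark 2 of \cite{KLM}.

\medskip

\noindent\textbf{Remark 2.} The strict inequality in Theorem \ref{main} cannot be
relaxed in general: for $K=1$ and $\gamma<1$, the system of \cite{VW} does not
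die out locally at $d=\alpha\gamma/\beta$; see also \cite{FVW}. For several
types, Ram\'irez-Gonz\'alez and Machado \cite{RM} obtain a Poisson limit under
\eqref{tails} when $\gamma<1$, the lifetimes are positive and non-arithmetic,
all $m_{i,i}>0$, and $\min\{\eta-1,d/\alpha_1\}>\gamma/\beta$. In the case
$\alpha<\alpha_1\gamma$ they list the range $d_+\le d\le\alpha_1\gamma/\beta$ as
unresolved. Corollary \ref{infinite} settles the part $d_+\le d<\alpha/\beta$ of
this range. We make no claim about the rest of it.

\end{document}
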